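\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\renewcommand\labelenumi{(\roman{enumi})}
\newtheorem{thmIntro}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{que}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\eps}{\varepsilon}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}

\title{Coarse fixed point properties and locally compact models}
\author{Claude}
\date{Autonomous unpublished manuscript}

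\begin{document}
\maketitle

\begin{abstract}
Tessera and Winkel showed that the coarse and topological fixed point properties of a locally compact group agree on uniformly convex spaces. We enlarge both the class of groups and the class of spaces. To every bornological group with bounded geometry we attach a locally compact group, whose topological fixed point properties are the coarse ones of the original group. This holds for uniformly convex metric spaces and for L-embedded Banach spaces, which include reflexive spaces, $L^1$-spaces and preduals of von Neumann algebras. We deduce a Banach space version of Serre's theorem on central extensions. For coarse property (T) and for $L^p$-spaces, we prove Serre's theorem for all bornological groups. Finally, we give a group with coarse property (T$^-$) but without coarse property (T).
\end{abstract}

\section{Introduction}

This article is about isometric actions which need not be continuous, but in which the bounded subsets of the group have bounded orbits. The main result of Tessera and Winkel \cite[Theorem 1 and Corollary 3.13]{TW} says that, for a locally compact group acting on uniformly convex spaces, such actions define the same fixed point properties as continuous ones. We weaken both hypotheses. In particular, the group need not carry a topology: bounded geometry suffices to produce a locally compact group which governs its fixed point properties.

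The rest of the introduction has four parts.
\begin{itemize}
\item In \S\ref{i:def} we fix the terminology and describe the spaces we act on.
\item In \S\ref{i:top} we treat topological groups.
\item In \S\ref{i:bg} we state the main theorem and discuss its hypotheses.
\item In \S\ref{i:serre} we turn to central extensions.
\end{itemize}

\subsection{Groups and spaces}\label{i:def}

We use the language of \cite{TW}. A \emph{bornological group} is a group with a family of \emph{bounded} subsets, which contains the singletons and is stable under subsets, finite unions, products and inverses. In a locally compact group, the bounded sets will be the relatively compact ones. A bornological group has \emph{bounded geometry} if it has a \emph{gordo} set: a symmetric bounded set $C$ such that every bounded set lies in $FC$ for some finite set $F$. Examples are locally compact groups, Rosendal's Polish groups of bounded geometry \cite{Ros}, and groups generated by an approximate subgroup, with the bornology that it generates.

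Consider an isometric action of a bornological group $G$ on a complete metric space $X$. It is \emph{controlled} if $Dx$ is bounded for all bounded $D\subseteq G$ and all $x\in X$. A point $x$ is \emph{well controlled} if all these sets $Dx$ are relatively compact, and the action is well controlled if every point is. Given a family $\X$ of spaces, $G$ has \emph{coarse property} F$\X$ (resp.\ F$\X^-$) if all its controlled (resp.\ well-controlled) isometric actions on members of $\X$ have a fixed point.

For a family $\E$ of Banach spaces, \emph{coarse property} (T$\E$) (resp.\ (T$\E^-$)) asks for a non-zero invariant vector in every norm-preserving (resp.\ well-controlled norm-preserving) representation with almost invariant vectors. Almost invariance is meant uniformly on bounded sets. The \emph{topological} properties are defined with continuous actions and compact sets. For Hilbert spaces we write FH, FH$^-$, (T) and (T$^-$). Banach spaces are real, except when we speak of unitary representations.

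A complete uniquely geodesic space is \emph{uniformly convex} if for each $\eps>0$ there is $\delta(\eps)\in(0,1)$ such that, with $r=\max(d(x,z),d(y,z))$ and $m_{xy}$ the midpoint of $x$ and $y$,
\[d(x,y)\geq\eps r\quad\Longrightarrow\quad d(m_{xy},z)\leq(1-\delta(\eps))r.\]
A Banach space $E$ is \emph{L-embedded} if $E^{**}=E\oplus_1E_s$ for some subspace $E_s$. Reflexive spaces, $L^1$-spaces and preduals of von Neumann algebras are L-embedded. The property passes to $1$-complemented subspaces, that is, to ranges of contractive linear projections \cite[Chapter IV]{HWW}.

\begin{definition}
An \emph{admissible space} is a uniformly convex metric space or an L-embedded Banach space. An \emph{admissible subspace} is a non-empty closed convex subset in the first case, and a translate of a $1$-complemented linear subspace in the second. A family of admissible spaces is \emph{hereditary} if it contains, up to isometry, the admissible subspaces of its members.
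\end{definition}

The following families are hereditary:
\begin{enumerate}
\item complete CAT(0) spaces;
\item the closed subspaces of a given reflexive space;
\item $L^p$-spaces, for a given $1\leq p<\infty$ (see \cite{Lac});
\item $1$-complemented subspaces of preduals of von Neumann algebras.
\end{enumerate}

\subsection{The case of topological groups}\label{i:top}

Our topological groups need not be Hausdorff. For an isometric action of such a group on $X$, let $X_\cont$ be the set of points whose orbit map is continuous. It is closed and invariant, and the action on it is continuous.

\begin{thmIntro}[See \S\ref{s:top}]\label{A}
Let a topological group $G$ act by isometries on an admissible space $X$. Suppose that $d(gx,x)\leq c$ for some $x\in X$ and all $g$ in a neighbourhood of the identity. Then $X_\cont$ is an admissible subspace, and it contains a point $y$ with $d(x,y)\leq c$. The bound $c$ cannot be replaced by $\lambda c$ for any $\lambda<1$.
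\end{thmIntro}

For uniformly convex spaces, a continuous point at distance at most $2c$ is found in \cite[Proposition 1.6]{TW}. For linear representations on reflexive spaces, the complementation of the continuous part goes back to de Leeuw and Glicksberg \cite{dLG}. Continuity questions for ultraproducts of actions on $L^p$-spaces are treated in \cite{MdlS}.

When $G$ has the indiscrete topology, Theorem \ref{A} says that \emph{an isometric action with bounded orbits on an admissible space has a fixed point}. For L-embedded spaces this is the theorem of Bader, Gelander and Monod \cite{BGM}.

\subsection{The case of groups with bounded geometry}\label{i:bg}

The following is our main result.

\begin{thmIntro}[See \S\ref{s:bg}]\label{B}
Let $G$ be a bornological group with bounded geometry. There are a Hausdorff locally compact group $\widehat G$ and a homomorphism $\iota\colon G\to\widehat G$, with dense image and sending bounded sets to relatively compact sets, with the following property. Every controlled isometric action of $G$ on an admissible space has an invariant admissible subspace on which it is induced, through $\iota$, by a continuous isometric action of $\widehat G$.

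Moreover, for every hereditary family $\X$ the following are equivalent:
\begin{enumerate}
\item $G$ has coarse property F$\X$;
\item $G$ has coarse property F$\X^-$;
\item $\widehat G$ has topological property F$\X$.
\end{enumerate}
If $G$ is locally compact, they are also equivalent to topological property F$\X$ for $G$. The same equivalences hold for property (T$\E$), for every hereditary family $\E$ of Banach spaces.
\end{thmIntro}

The equivalence of (i) and (ii) was known for Hilbert spaces \cite[Theorem 6]{TW}, and its validity for uniformly convex Banach spaces is asked in \cite[\S7]{TW}. Another part of \cite{TW}, on sequences of finite Cayley graphs, has been extended to Banach spaces by Guo and Wang \cite{GW}.

The group $\widehat G$ is a universal form of the locally compact models used for approximate groups \cite{Hru,Mac}, and its construction is elementary. The substance of the theorem is that controlled actions can be reduced to $\widehat G$, although $\iota$ may collapse much of the geometry of $G$. For example, let $\Homeo^+_\Z(\R)$ be the group of homeomorphisms of $\R$ commuting with the integer translations. With Rosendal's bornology it is coarsely equivalent to $\Z$, yet its model is compact. This gives the following strengthening of the fixed point statement in \cite[Theorem 5]{TW}.

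\begin{corollary}\label{homeo}
Every controlled isometric action of $\Homeo^+_\Z(\R)$ on an admissible space has a fixed point.
\end{corollary}

Neither hypothesis of Theorem \ref{B} can be dropped.

\begin{proposition}[See \S\ref{s:rem}]\label{sharp}\leavevmode
\begin{enumerate}
\item Let $\E$ be a family of Banach spaces stable under ultrapowers and closed subspaces. Topological and coarse property F$\E$ agree for all locally compact groups if and only if all members of $\E$ are reflexive.
\item There is a countable bornological group, with bornology generated by one set, which has coarse properties (T$^-$) and FH$^-$, but neither (T) nor FH.
\end{enumerate}
\end{proposition}

The existence of a group as in (ii) was suspected in \cite[\S1.3]{TW}.

\subsection{Central extensions}\label{i:serre}

\begin{thmIntro}[See \S\ref{s:serre}]\label{C}
Let $G$ be a bornological group and let $A$ be a central subgroup with $A\subseteq B[G,G]$ for some bounded set $B$. Give $Q=G/A$ the image bornology.
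\begin{enumerate}
\item Suppose that $G$ has bounded geometry and that its bornology is generated by one set. Let $\E$ be a hereditary family of reflexive Banach spaces which is stable under ultraproducts. Then $G$ has coarse property F$\E$ if and only if $Q$ does.
\item With no further assumption, $G$ has coarse property (T) if and only if $Q$ does. The same holds for coarse property F$L^p$ for every $1\leq p<\infty$, and in particular for FH.
\end{enumerate}
\end{thmIntro}

Part (i) is the Banach space version of \cite[Theorem 4]{TW} asked for in \cite[\S7]{TW}, in its fixed point form. For locally compact groups it is due to Das and Tessera \cite[Theorem 6.3]{DT}. Part (ii) removes both hypotheses on the bornology from \cite[Theorem 4]{TW}. It settles, for $L^p$-spaces, the problem raised in \cite[\S1.3]{TW} of extending the theorem of Das and Tessera to all bornological groups.

\section{Ranked centres in admissible spaces}\label{s:centres}

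The proofs in \cite{TW} use circumcentres and, in Hilbert spaces, shopping centres. We replace both by approximate centres which come with a rank. The rank takes values in a well-ordered set, so it can be minimised. Its definition is modelled on the Szlenk and dentability indices of Banach space theory.

\subsection{Hulls}

In a uniformly convex metric space, let $\hull(A)$ be the smallest closed convex set containing $A$. Closed balls are convex, since they are closed and stable under midpoints.

Let now $E$ be L-embedded, and let $P\colon E^{**}\to E$ be the projection along $E_s$. Then
\begin{equation}\label{L}
\|\xi-y\|=\|P\xi-y\|+\|\xi-P\xi\|\qquad(\xi\in E^{**},\ y\in E).
\end{equation}
An isometry of $E$ is affine, so it extends to an affine isometry of $E^{**}$ which is a weak* homeomorphism. The extension commutes with $P$, because $P\xi$ is the unique point of $E$ nearest to $\xi$. Call a bounded convex set $H\subseteq E$ \emph{L-closed} if $P$ maps its weak* closure in $E^{**}$ into $H$. Such sets are norm closed and stable under intersections. Closed balls are L-closed by \eqref{L}. For bounded $A\subseteq E$, let $\hull(A)$ be the smallest L-closed set containing $A$.

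In both cases, $\hull(A)$ is closed and lies in every closed ball containing $A$. Taking hulls commutes with isometries, and $B\subseteq\hull(A)$ implies $\hull(B)\subseteq\hull(A)$.

\begin{proposition}\label{rank}
Let $X$ be admissible and $\eps>0$. To each non-empty bounded set $A\subseteq X$ one can attach an element $\rk(A)$ of a well-ordered set, and a non-empty set $Z(A)\subseteq\hull(A)$ of diameter at most $\eps$, such that:
\begin{enumerate}
\item $\rk(gA)=\rk(A)$ and $Z(gA)=gZ(A)$ for all $g\in\Isom(X)$;
\item if $B\subseteq A$, then $\rk(B)\leq\rk(A)$, and in case of equality $Z(B)\subseteq Z(A)$.
\end{enumerate}
\end{proposition}

We refer to these as the ranks and centres \emph{at scale $\eps$}.

\subsection{Uniformly convex spaces}

\begin{proof}[Proof of Proposition \ref{rank} in the uniformly convex case]
Put
\[K_0(A)=\hull(A),\qquad K_{n+1}(A)=\hull\{m_{xy}\mid x,y\in K_n(A),\ d(x,y)>\eps\}.\]
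These sets decrease with $n$, and $K_{n+1}(A)$ is empty exactly when $\diam K_n(A)\leq\eps$. If $A$ lies in the closed ball $B(z,R)$, then by induction $K_n(A)\subseteq B(z,(1-\delta(\eps/R))^nR)$. So there is a last $n$ for which $K_n(A)$ is non-empty. Set $\rk(A)=n$ and $Z(A)=K_n(A)$. Both properties follow, since each $K_n$ is equivariant and preserves inclusions.
\end{proof}

\subsection{L-embedded spaces}

We need a quantitative form of the lemma of Namioka and Asplund \cite{NA}; the second step below is their argument. Sets that are weakly compact up to a small error are studied in \cite{FMZ}.

\begin{lemma}\label{dent}
Let $E$ be a Banach space and $\delta>0$. Let $K\subseteq E^{**}$ be non-empty, convex and weak* compact, with $d(\xi,E)<\delta$ for all $\xi\in K$. There is a weak* compact convex set $M\subsetneq K$, possibly empty, with $\diam(K\setminus M)\leq8\delta$.
\end{lemma}

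\begin{proof}
Let $D$ be the weak* closure of the set of extreme points of $K$.

\emph{Step 1: $D$ has a non-empty relatively weak* open subset of diameter at most $7\delta$.} Suppose not. We define non-empty relatively open sets $O_s\subseteq D$, indexed by finite binary words, starting from $O_\emptyset=D$. Given $O_s$, there are $f$ in the unit ball of $E^*$ and $t\in\R$ such that
\[O_{s0}=O_s\cap\{f<t\},\qquad O_{s1}=O_s\cap\{f>t+7\delta\}\]
are both non-empty. Choose $\xi_s\in O_s$ and $e_s\in E$ with $\|\xi_s-e_s\|<\delta$. Let $F$ be the closed span of the $e_s$. For each infinite binary word $\omega$, let $\xi_\omega\in D$ be a weak* cluster point of the $\xi_s$ along the prefixes of $\omega$. These uncountably many points are at mutual distance at least $7\delta$.

Fix $\omega$ and choose $e\in E$ with $\|\xi_\omega-e\|<\delta$. If $f$ is in the unit ball of $E^*$ and vanishes on $F$, then $|f(\xi_s)|<\delta$ for all $s$. Hence $|f(\xi_\omega)|\leq\delta$ and $|f(e)|\leq2\delta$. By the Hahn--Banach theorem $d(e,F)\leq2\delta$, so $d(\xi_\omega,F)<3\delta$. Thus the separable space $F$ contains an uncountable $\delta$-separated set, which is absurd.

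\emph{Step 2.} Let $O$ be given by Step 1. It contains an extreme point $u$ of $K$. Let $K_1$ and $K_2$ be the weak* closed convex hulls of $D\setminus O$ and of $O$. Then $\diam K_2\leq7\delta$, and $K$ is the convex hull of $K_1\cup K_2$ by the Krein--Milman theorem. If $K_1$ is empty, take $M=\emptyset$. Otherwise choose $r\in(0,1)$ with $2r\diam K\leq\delta$, and put $M=rK_1+(1-r)K$. By Milman's theorem $u\notin K_1$, and so $u\notin M$. A point of $K\setminus M$ has the form $\lambda k_1+(1-\lambda)k_2$ with $k_i\in K_i$ and $\lambda<r$. It is therefore within $\delta/2$ of $K_2$.
\end{proof}

As in \cite{BGM}, it is \eqref{L} that makes up for the lack of weak compactness.

\begin{proof}[Proof of Proposition \ref{rank} in the L-embedded case]
Let $\delta=\eps/16$. Put $H_0(A)=\hull(A)$ and
\[H_{n+1}(A)=\hull\big\{P\xi\ \big|\ \xi\in\overline{H_n(A)}^{\,w*},\ \|\xi-P\xi\|\geq\delta\big\}.\]
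These sets decrease, because each is L-closed. If $H_n(A)\subseteq B(0,r)$, then $H_{n+1}(A)\subseteq B(0,r-\delta)$ by \eqref{L}. So there is a last $n=n(A)$ for which $H_n(A)$ is non-empty. Let $K_0(A)$ be the weak* closure of this set. All its points are at distance less than $\delta$ from $E$.

We continue by transfinite induction. Let $K_{\alpha+1}(A)$ be the weak* closed convex hull of
\[\{(\xi+\zeta)/2\mid\xi,\zeta\in K_\alpha(A),\ \|\xi-\zeta\|>\eps\},\]
and take intersections at limit ordinals. Suppose that $K_\alpha(A)$ is non-empty, and let $M\subsetneq K_\alpha(A)$ be given by Lemma \ref{dent}. If the midpoint of $\xi,\zeta\in K_\alpha(A)$ is outside $M$, then so is one of $\xi,\zeta$, and hence $\|\xi-\zeta\|\leq16\delta=\eps$. Therefore $K_{\alpha+1}(A)\subseteq M$.

So the sets $K_\alpha(A)$ decrease strictly until they become empty. By compactness, this does not first happen at a limit ordinal. Let $\alpha(A)$ be the last ordinal $\alpha$ for which $K_\alpha(A)$ is non-empty; that set has diameter at most $\eps$. Define
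\[\rk(A)=(n(A),\alpha(A)),\qquad Z(A)=P\big(K_{\alpha(A)}(A)\big)\subseteq H_{n(A)}(A)\subseteq\hull(A),\]
and order the pairs lexicographically. The construction is equivariant. If $B\subseteq A$, then $H_n(B)\subseteq H_n(A)$ for all $n$. If in addition $n(B)=n(A)$, then $K_\alpha(B)\subseteq K_\alpha(A)$ for all $\alpha$. This gives (ii).
\end{proof}

\section{Continuous subactions}\label{s:top}

In this section $G$ is a topological group, and neighbourhoods are neighbourhoods of the identity.

\subsection{Existence of continuous points}

\begin{proposition}\label{contpoint}
Let $G$ act by isometries on an admissible space $X$. Let $x\in X$ and let $U$ be a neighbourhood such that $Ux$ is bounded.
\begin{enumerate}
\item The set $\hull(Ux)$ meets $X_\cont$.
\item For every $\eta>0$ there is $y\in X_\cont$ such that $B(y,\eta)$ meets $\hull(Vx)$ for all neighbourhoods $V\subseteq U$.
\end{enumerate}
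\end{proposition}

\begin{proof}
Work at a scale $\eps$. Choose a neighbourhood $W\subseteq U$ for which $\rk(Wx)$ is minimal, a neighbourhood $U'$ with $U'U'\subseteq W$, and a point $x'\in Z(U'x)$. For $g\in U'$, the set $gU'x$ is contained in $Wx$ and has the same rank. Hence $gZ(U'x)\subseteq Z(Wx)$, and so
\begin{equation}\label{step}
U'x'\subseteq Z(Wx)\subseteq\hull(Ux)\cap B(x',\eps).
\end{equation}

(i) Start from $(U_0,x_0)=(U,x)$, and obtain $(U_n,x_n)$ from $(U_{n-1},x_{n-1})$ by this procedure at scale $2^{-n}$. By \eqref{step}, the closed sets $\hull(U_nx_n)$ decrease, and $\hull(U_nx_n)\subseteq B(x_n,2^{-n})$ for $n\geq1$. So they have a common point $y$. For $g\in U_n$ we get $d(gy,y)\leq3\cdot2^{-n}$. Thus $y\in X_\cont$.

(ii) Take $\eps=\eta/2$. By (i), applied to $U'$ and $x'$, there is $y\in X_\cont\cap B(x',\eps)$. For a neighbourhood $V\subseteq U$, minimality gives
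\[Z((V\cap W)x)\subseteq Z(Wx)\cap\hull(Vx)\subseteq B(y,2\eps)\cap\hull(Vx).\qedhere\]
\end{proof}

\subsection{A projection onto the continuous part}

\begin{proposition}\label{proj}
Let $\pi$ be a norm-preserving representation of $G$ on an L-embedded space $E$. Then $E_\cont$ is $1$-complemented in $E$.
\end{proposition}

\begin{proof}
Write $E_0=E_\cont$. Every net $(T_i)$ of linear contractions of $E$ has a cluster point $T\colon E\to E^{**}$ for pointwise weak* convergence. We call $PT$ an \emph{L-limit} of the net. It is a linear contraction of $E$, and
\begin{equation}\label{lim}
\|PTx-y\|\leq\limsup_i\|T_ix-y\|\qquad(x,y\in E).
\end{equation}
Let $\mathcal S$ be the semigroup of linear contractions of $E$ which fix $E_0$ pointwise.

\emph{Claim: for every finite set $F\subseteq E$ and $\eta>0$, some $S\in\mathcal S$ satisfies $d(Sx,E_0)\leq\eta$ for all $x\in F$.} Elements of $\mathcal S$ do not increase the distance to $E_0$. By composing them, we may assume that $F=\{x\}$. For a neighbourhood $V$, let $\mathcal S_V$ be the set of linear contractions $T$ of $E$ such that
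\[\|Tv-v\|\leq\sup_{g\in V}\|\pi(g)v-v\|\qquad\text{for all }v\in E.\]
It is convex, contains $\pi(V)$, and is stable under L-limits by \eqref{lim}. Hence $\mathcal S_Vx$ is L-closed and contains $\hull(\pi(V)x)$. By Proposition \ref{contpoint}(ii), there are $y\in E_0$ and operators $T_V\in\mathcal S_V$ with $\|T_Vx-y\|\leq\eta$ for all $V$. Let $S$ be an L-limit of the net $(T_V)$. By \eqref{lim}, $S\in\mathcal S$ and $\|Sx-y\|\leq\eta$. This proves the claim.

Next let $\xi\in E_0^{\perp\perp}$ and $a=P\xi$. For $S\in\mathcal S$ we have $S^{**}\xi=\xi$, so \eqref{L} gives
\[\|a-Sa\|+\|\xi-a\|=\|\xi-Sa\|=\|S^{**}(\xi-a)\|\leq\|\xi-a\|.\]
Thus $a$ is fixed by $\mathcal S$, and the claim forces $a\in E_0$. So $P(E_0^{\perp\perp})\subseteq E_0$.

Finally, the claim provides a net $(S_i)$ in $\mathcal S$ with $d(S_ix,E_0)\to0$ for all $x$. A pointwise weak* cluster point $T$ takes its values in $E_0^{\perp\perp}$. Then $PT$ is a contractive projection onto $E_0$.
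\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $Ux\subseteq B(x,c)$, then $\hull(Ux)\subseteq B(x,c)$, so Proposition \ref{contpoint}(i) provides $y$. In a uniformly convex metric space, $X_\cont$ is closed and convex \cite[Lemma 3.6]{TW}. In a Banach space, it is the translate by $y$ of the space of continuous vectors of the linear part, and Proposition \ref{proj} applies.

For the last assertion, let the circle $\R/\Z$ act by translation on $\ell^p(\R/\Z)$, taken with the counting measure, where $1<p<\infty$. A vector $v$ has countable support, so $\|gv-v\|=2^{1/p}\|v\|$ for all but countably many $g$. Hence $X_\cont=\{0\}$. For a Dirac mass $x$ we can take $c=2^{1/p}$, while $d(x,0)=1$. Now let $p\to\infty$.
\end{proof}

\section{Actions of groups with bounded geometry}\label{s:bg}

In this section $G$ is a bornological group with a gordo set $C$.

\subsection{Existence of well-controlled points}

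Fix a controlled isometric action of $G$ on an admissible space $X$. For $x\in X$, let $\chi(x)$ be the infimum of the numbers $r$ such that, for every bounded $D\subseteq G$, the set $Dx$ is a finite union of sets of diameter at most $r$. The function $\chi$ is $G$-invariant and $2$-Lipschitz. Its zeros are the well-controlled points.

\begin{lemma}\label{cover}
Let $x\in X$, let $\eps>0$, and write $Cx$ as a finite union of sets $Y_j$. Then for some $j$ there is $y\in\hull(Y_j)$ with $\chi(y)\leq3\eps$.
\end{lemma}

\begin{proof}
Work at scale $\eps$. Let $\alpha$ be the least rank such that $Cx$ is a finite union of non-empty sets of rank at most $\alpha$. Call a set \emph{small} if it is a finite union of non-empty sets of rank less than $\alpha$. This notion is $G$-invariant, and $Cx$ is not small. Take a finite cover of $Cx$ by sets of rank at most $\alpha$, and intersect it with the $Y_j$. One of the resulting sets, say $A$, is not small. It has rank at most $\alpha$ and lies in some $Y_j$. Choose $y\in Z(A)\subseteq\hull(Y_j)$.

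Let $D$ be bounded. Since $DC\subseteq FC$ for a finite set $F$, we can cover $DCx$ by non-empty sets $A_1,\dots,A_m$ of rank at most $\alpha$. Let $g\in D$. The set $gA\subseteq DCx$ is not small, so for some $i$ the set $B=gA\cap A_i$ is non-empty and has rank at least $\alpha$. Then $B$, $gA$ and $A_i$ all have rank $\alpha$, and so
\[Z(B)\subseteq gZ(A)\cap Z(A_i).\]
It follows that $d(gy,Z(A_i))\leq\eps$. Thus $Dy$ is covered by the $\eps$-neighbourhoods of $Z(A_1),\dots,Z(A_m)$, which have diameter at most $3\eps$.
\end{proof}

\begin{proposition}\label{wc}
Let $x\in X$ and $\eta>0$. There is a well-controlled point $y$ with
\[d(x,y)\leq\sup_{g\in C}d(gx,x)+\eta.\]
\end{proposition}

\begin{proof}
Lemma \ref{cover} gives $y_1\in\hull(Cx)$ with $\chi(y_1)<\eta/2$. Note that $d(x,y_1)\leq\sup_{g\in C}d(gx,x)$.

Suppose that $\chi(y_n)<2^{-n}\eta$. Write $Cy_n$ as a finite union of sets of diameter at most $2^{-n}\eta$. By the lemma, the hull of one of them contains a point $z$ with $\chi(z)<2^{-n-1}\eta$. If $gy_n$ is a point of that set, then $d(z,gy_n)\leq2^{-n}\eta$. Put $y_{n+1}=g^{-1}z$. Then $\chi(y_{n+1})<2^{-n-1}\eta$ and $d(y_{n+1},y_n)\leq2^{-n}\eta$. The sequence $(y_n)$ converges to a point $y$ with $\chi(y)=0$ and $d(y,y_1)\leq\eta$.
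\end{proof}

\subsection{The locally compact model}

Call a homomorphism from a bornological group to a Hausdorff topological group \emph{tight} if it sends bounded sets to relatively compact sets. The next lemma does not use bounded geometry.

\begin{lemma}\label{tight}
A well-controlled isometric action on a complete metric space $Y$ defines a tight homomorphism to $\Isom(Y)$, with the topology of pointwise convergence.
\end{lemma}

\begin{proof}
Along an ultrafilter on a bounded set, the pointwise limits $f=\lim g$ and $f'=\lim g^{-1}$ exist and preserve distances. Moreover $d(ff'y,y)=\lim d(f'y,g^{-1}y)=0$, so $f$ is onto. Thus the ultrafilter converges in the topological group $\Isom(Y)$.
\end{proof}

The way we refine the topology below is familiar for compact approximate subgroups; see \cite{Mac}.

\begin{proposition}\label{model}
There are a Hausdorff locally compact group $\widehat G$ and a tight homomorphism $\iota\colon G\to\widehat G$ with dense image such that:
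\begin{enumerate}
\item every tight homomorphism from $G$ is the composition of $\iota$ with a continuous homomorphism;
\item every compact subset of $\widehat G$ lies in $\overline{\iota(D)}$ for some bounded set $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to isomorphism, the tight homomorphisms from $G$ with dense image form a set. Their product $\iota\colon G\to H$ is tight, and every tight homomorphism factors continuously through it. Let $\mathcal F$ be the family of compact sets $\overline{\iota(D)}\subseteq H$ with $D$ bounded. It is stable under finite unions, products and inverses. So its union is a subgroup $\widehat G$ of $H$.

Put $K=\overline{\iota(C)}$. Let $\mathcal N$ be the filter on $\widehat G$ generated by the sets $K^2\cap W$, where $W$ is a neighbourhood of $1$ in $H$. We claim that
\begin{equation}\label{germ}
\text{for all $L\in\mathcal F$ and $N\in\mathcal N$, there is such a $W$ with $L\cap W\subseteq N$.}
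\end{equation}
It suffices to treat $N=K^2$. Cover $L$ by finitely many translates $g_iK$, and let $W$ be the complement of the union of those which do not contain $1$. If $1\in g_iK$, then $g_i\in K^{-1}=K$, and so $g_iK\subseteq K^2$. This proves \eqref{germ}.

The filter $\mathcal N$ is stable under inversion. Apply \eqref{germ} to $K^4$, and to a member of $\mathcal F$ containing $gK^2g^{-1}$. We find, for all $N\in\mathcal N$ and $g\in\widehat G$, some $N'\in\mathcal N$ with $N'N'\subseteq N$ and $gN'g^{-1}\subseteq N$. So $\mathcal N$ is the neighbourhood filter of a group topology on $\widehat G$. This topology is finer than the one induced by $H$, which gives (i).

The two topologies agree on each $L\in\mathcal F$: at a point $g\in L$, apply \eqref{germ} to $L^{-1}L\supseteq g^{-1}L$. Hence the members of $\mathcal F$ remain compact, $\iota$ has dense image, and $K^2$ is a compact neighbourhood of $1$. A compact set is covered by finitely many translates of $K^2$, which gives (ii).
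\end{proof}

\subsection{Proof of Theorem \ref{B}}

Consider a controlled isometric action of $G$ on an admissible space $X$. Let $Y$ be the set of well-controlled points. It is closed and invariant, and it is non-empty by Proposition \ref{wc}. By Lemma \ref{tight} and Proposition \ref{model}(i), the action on $Y$ is induced by a continuous isometric action of $\widehat G$.

Give $G$ the topology pulled back from $\widehat G$. We have just seen that $Y\subseteq X_\cont$. Conversely, a bounded subset of $G$ is covered by finitely many left translates of any neighbourhood of the identity, so continuous points are well controlled. Thus $Y=X_\cont$. By Theorem \ref{A}, applied at a point of $Y$, it is an admissible subspace. This proves the first assertion.

The implication (iii)$\Rightarrow$(i) follows, since $\X$ is hereditary, and (i)$\Rightarrow$(ii) is trivial. A continuous action of $\widehat G$ restricts to a well-controlled action of $G$, with the same fixed points by density. This gives (ii)$\Rightarrow$(iii).

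For property (T$\E$), the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for the same reasons. Assume (iii), and consider a representation of $G$ on $E\in\E$ with almost invariant vectors. Let $D$ be bounded and $\eps>0$. Choose a unit vector $x$ moved by at most $\eps$ by $C\cup D$. Proposition \ref{wc} gives $y\in Y$ with $\|x-y\|\leq2\eps$. This vector is moved by at most $5\eps$ by $D$, and hence by $\overline{\iota(D)}$. By Proposition \ref{model}(ii), the representation of $\widehat G$ on $Y\in\E$ has almost invariant vectors. So it has a non-zero invariant vector.

If $G$ is locally compact, the same arguments apply with $G$ in place of $\widehat G$, using Theorem \ref{A} for the given topology in place of Proposition \ref{wc}. \qed

\begin{proof}[Proof of Corollary \ref{homeo}]
The group $G=\Homeo^+_\Z(\R)$ has bounded geometry and coarse property (T), and it is the product of a bounded set and the central subgroup $\Z$ \cite[\S5.4]{TW}. So $\widehat G$ has property (T), and it is amenable because its centre is cocompact. Hence $\widehat G$ is compact \cite[Theorem 1.1.6]{BHV}. By Theorem \ref{B}, a controlled action of $G$ on an admissible space has bounded orbits, and therefore a fixed point.
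\end{proof}

\section{Applications to central extensions}\label{s:serre}

All the properties in Theorem \ref{C} pass from $G$ to $Q$, so only the converse needs a proof.

\subsection{Proof of Theorem \ref{C}(i)}

With Theorem \ref{B} at hand, we can follow the scheme of \cite{DT} and \cite[\S5.3]{TW}. Let $S$ be a gordo set which generates the bornology. Suppose that $Q$ has coarse F$\E$ and that $G$ does not.

We use Gromov's rescaling argument in the form of \cite[Corollary 4.5]{TW}. It provides an ultrapower $S'$ of $S$, generating the bounded ultrapower $G'$ of $G$ and its bornology, and a controlled isometric action $\sigma$ of $G'$ on some $E\in\E$, such that
\begin{equation}\label{disp}
\inf_{w\in E}\ \sup_{s\in S'}\|\sigma(s)w-w\|>0.
\end{equation}
View $G$ as a subgroup of $G'$; then $A$ is central in $G'$. If $S^n\subseteq FS$ with $F$ finite, then $(S')^n\subseteq FS'$. So $G'$ has bounded geometry, and $G'=GS'=S'G$. By Theorem \ref{B}, we may pass to an admissible subspace and assume that $\sigma$ is well controlled.

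Write $\sigma(g)v=\pi(g)v+b(g)$. By the mean ergodic theorem, some net of convex combinations of elements of $\pi(A)$ converges strongly to a contractive projection $R$ onto the space $E^A$ of $A$-invariant vectors. This projection commutes with $\pi(G')$. So $\sigma'(g)v=\pi(g)v+Rb(g)$ defines a controlled action of $G'$ on $E^A\in\E$.

We show that $\sigma'$ is trivial on $A$. For $a\in A$ and $g\in G'$, the equality $b(ga)=b(ag)$ reads
\begin{equation}\label{comm}
(\pi(g)-1)b(a)=(\pi(a)-1)b(g).
\end{equation}
Applying $R$, we see that $Rb(a)$ is $\pi(G')$-invariant. By the Ryll-Nardzewski theorem, it has a $\pi(G')$-invariant norming functional $f$. Then $f\circ Rb\colon G'\to\R$ is a homomorphism which is bounded on bounded sets. It is bounded on $A\subseteq B[G,G]$, and so it vanishes on $A$. Hence $Rb(a)=0$.

Since $Q$ has coarse F$\E$, the group $\sigma'(G)$ has a fixed point. As $G'=S'G$, the action $\sigma'$ has bounded orbits, and so it fixes some $v\in E^A$. The relatively compact set $\{\sigma(s)v-v\mid s\in S'\}$ then lies in $\ker R$. Given $\eps>0$, some convex combination $T=\sum t_i\pi(a_i)$ maps it into $B(0,\eps)$. For $w=\sum t_i\sigma(a_i)v$ and $s\in S'$ we obtain
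\[\|\sigma(s)w-w\|=\|T(\sigma(s)v-v)\|\leq\eps.\]
This contradicts \eqref{disp}. \qed

\subsection{Proof of Theorem \ref{C}(ii)}

Serre's proof tensors a representation with its conjugate. We do this fibrewise over the spectrum of $A$. Such fibrewise arguments are used for countable or locally compact groups in \cite{NPS,CWS,DV}. The version below needs no topology and no separability.

\begin{lemma}\label{tensor}
Let $A$ be a central subgroup of a group $G$, let $\pi$ be a unitary representation of $G$, and let $v$ be a unit vector. There is a positive definite function $\psi\colon G/A\to[0,1]$ with $\psi(1)=1$ such that
\[1-\psi(gA)\leq\|\pi(g)v-v\|^2\quad(g\in G),\qquad\|\pi(h)v-v\|^2\leq8\sup_{G/A}(1-\psi)\quad(h\in[G,G]).\]
\end{lemma}

\begin{proof}
Let $e$ be the orthogonal projection onto the closed span $\mathcal H_0$ of $\pi(A)v$. The von Neumann algebra generated by $\pi(A)$ on $\mathcal H_0$ is abelian and has a cyclic vector, so it is its own commutant. It therefore contains the operators $\Phi(g)=e\pi(g)|_{\mathcal H_0}$. Identify it with $C(\Omega)$ for a compact space $\Omega$, and let $\mu$ be the probability measure given by the vector state of $v$.

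For each $\omega\in\Omega$, the function $\phi_\omega(g)=\Phi(g)(\omega)$ is positive definite on $G$, with $\phi_\omega(1)=1$. Its modulus is constant on the cosets of $A$, and $\langle\pi(g)v,v\rangle=\int\phi_\omega(g)\,d\mu(\omega)$. Put
\[\psi(gA)=\int|\phi_\omega(g)|^2\,d\mu(\omega).\]
Then $1-\psi(gA)\leq1-|\langle\pi(g)v,v\rangle|^2\leq\|\pi(g)v-v\|^2$.

Now let $h\in[G,G]$. Choose a finitely generated subgroup $\Gamma$ with $h\in[\Gamma,\Gamma]$. Let $\nu$ be a symmetric probability measure with $\nu(1)\geq1/2$, whose support is finite and generates $\Gamma$. In any unitary representation of $\Gamma$, the powers of $\nu$ converge strongly to the projection onto the invariant vectors.

Fix $\omega$, and write $\phi_\omega(g)=\langle\rho(g)u,u\rangle$ for a unitary representation $\rho$ and a unit vector $u$. Let $\Gamma$ act by conjugation on the Hilbert--Schmidt operators. The $\nu^{*n}$-averages of the rank one projection onto $u$ converge to its invariant component $T$. This is a positive operator of trace at most $1$ which commutes with $\rho(\Gamma)$, and
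\[m(\omega):=\lim_n\sum_g\nu^{*n}(g)|\phi_\omega(g)|^2=\langle Tu,u\rangle=\operatorname{Tr}(T^2)\leq\|T\|.\]
We claim that $\operatorname{Re}\phi_\omega(h)\geq4m(\omega)-3$. This is trivial if $m(\omega)\leq1/2$. Otherwise $\|T\|>1/2$ is a simple eigenvalue of $T$. Let $w$ be a corresponding unit eigenvector. Then $\Gamma$ acts on $w$ by a character, so $\rho(h)w=w$. The other eigenvalues are at most $1-\|T\|\leq1-m(\omega)$. Hence $m(\omega)\leq|\langle u,w\rangle|^2+1-m(\omega)$, and
\[\operatorname{Re}\phi_\omega(h)\geq2|\langle u,w\rangle|^2-1\geq4m(\omega)-3.\]
By dominated convergence, $\int m\,d\mu\geq\inf\psi$. Integrating the claim gives $1-\operatorname{Re}\langle\pi(h)v,v\rangle\leq4\sup(1-\psi)$.
\end{proof}

By the usual direct sum argument \cite[\S\S1.1--1.2]{BHV}, a bornological group $G$ has coarse (T) if and only if there are a bounded set $S$ and $\kappa>0$ such that
\begin{equation}\label{kazh}
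\kappa\sup_{g\in G}\|\rho(g)w-w\|\leq\sup_{s\in S}\|\rho(s)w-w\|
\end{equation}
for all unitary representations $\rho$ and all vectors $w$.

\medskip\noindent\emph{Property (T).}
Suppose that $Q$ satisfies \eqref{kazh} with the image of a bounded set $S\subseteq G$. For $\psi$ as in Lemma \ref{tensor}, this gives $\kappa^2\sup(1-\psi)\leq\sup_{s\in S}(1-\psi(sA))$. So for every unitary representation $\pi$ of $G$ and every unit vector $v$,
\[\sup_{a\in A}\|\pi(a)v-v\|\leq\sup_{g\in B}\|\pi(g)v-v\|+\frac{\sqrt8}{\kappa}\sup_{s\in S}\|\pi(s)v-v\|.\]
The left-hand side bounds the distance from $v$ to the $A$-invariant vectors. Hence, if $\pi$ has almost invariant vectors, then so does the representation of $Q$ on the $A$-invariant vectors. It follows that $\pi$ has a non-zero invariant vector.

\medskip\noindent\emph{Property F$L^p$.}
The Gaussian construction embeds any orthogonal representation equivariantly and isometrically in an $L^p$-space. So coarse F$L^p$ implies coarse FH. For $p=1$ the converse holds too: the norm of an $L^1$-cocycle is conditionally negative definite, and bounded orbits give fixed points. We may therefore assume that $1<p<\infty$.

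Suppose that $Q$ has coarse F$L^p$. Let $\sigma(g)v=\pi(g)v+b(g)$ be a controlled action of $G$ on an $L^p$-space $E$. Enlarge the bornology of $G$ to consist of all subsets of the sets $B_n=\{g\mid\|b(g)\|\leq n\}$. The hypotheses still hold, and $\sigma$ is still controlled.

Now $Q$ has coarse (T), by Guichardet's argument. Indeed, otherwise there would be a unitary representation $\rho$ of $Q$ without non-zero invariant vectors, and unit vectors $v_n$ moved by at most $2^{-n}$ by the image of $B_n$. The cocycle $q\mapsto\bigoplus_n(\rho(q)v_n-v_n)$ would give a controlled action without fixed points, contradicting FH. By the first part, $G$ has coarse (T). Let $S$ and $\kappa$ be as in \eqref{kazh}.

The mean ergodic theorem gives an invariant decomposition $E=E^G\oplus E'$, where $0$ is in the closed convex hull of $\pi(G)v$ for each $v\in E'$. In particular $\sup_g\|\pi(g)v-v\|\geq1$ for unit vectors $v\in E'$. The Mazur map is a uniform homeomorphism between the unit spheres of $L^p$ and $L^2$, and it conjugates $\pi$ to an orthogonal representation \cite[\S4]{BFGM}. As in that paper, transporting \eqref{kazh} yields $\kappa'>0$ with
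\[\kappa'\|v\|\leq\sup_{s\in S}\|\pi(s)v-v\|\qquad(v\in E').\]
Decompose $b=b_0+b'$ accordingly. By \eqref{comm}, we have $\kappa'\|b'(a)\|\leq2\sup_{s\in S}\|b'(s)\|$ for all $a\in A$. The map $b_0$ is a homomorphism which is bounded on bounded sets, so it is also bounded on $A$. Hence $\sigma(A)$ has bounded orbits. Its fixed points form a $G$-invariant translate of $E^A$, which is $1$-complemented and so is an $L^p$-space. The action of $Q$ on it is controlled, and therefore has a fixed point. \qed

\section{Counterexamples and questions}\label{s:rem}

\noindent{\bf Non-reflexive spaces.}
We prove Proposition \ref{sharp}(i). One direction is part of Theorem \ref{B}. For the other we use a spreading model, in the manner of Brunel and Sucheston.

Let $E\in\E$ be non-reflexive. By a theorem of James \cite{Jam}, there are $x_n$ and $f_m$ in the unit balls of $E$ and $E^*$ such that $f_m(x_n)$ equals $1/2$ for $m\leq n$ and $0$ for $m>n$. Fix a free ultrafilter $\mathcal U$ on $\N$. On the vector space with basis $(e_t)_{t\in\Q}$, put
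\[\Big\|\sum_{i=1}^ka_ie_{t_i}\Big\|=\lim_{n_1\to\mathcal U}\cdots\lim_{n_k\to\mathcal U}\Big\|\sum_{i=1}^ka_ix_{n_i}\Big\|\qquad(t_1<\dots<t_k).\]
Let $\Sigma$ be the sum of all coordinates, and $\Sigma_t$ the sum of those of index at least $t$. Testing against $f_{n_j}$ shows that these functionals are bounded by $2\|\cdot\|$. In particular we have defined a norm. The completion $F$ is finitely representable in $E$. It thus embeds isometrically in an ultrapower of $E$, and $\ker\Sigma\subseteq F$ belongs to $\E$.

The group $\Q$ acts on $F$ by linear isometries, by shifting the basis. For $v\in F$, the number $\Sigma_t(v)$ tends to $0$ as $t\to+\infty$, and to $\Sigma(v)$ as $t\to-\infty$. If $v$ is invariant, this number is independent of $t$, and so $\Sigma(v)=0$. Hence the action on the hyperplane $\{\Sigma=1\}$ has bounded orbits and no fixed point. As an abstract group, $\R/\Z$ maps onto $\Q$. So it fails coarse F$\E$. Being compact, it has topological F$\E$. \qed

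\medskip\noindent{\bf Groups without bounded geometry.}
We prove Proposition \ref{sharp}(ii). Let $G$ be the group of finitely supported permutations of $\N$, with the bornology generated by the set of transpositions. Let it act on $\ell^2(\N\times\N)$ through the first coordinate. The cocycle $b(g)=\sum_j(\delta_{(gj,j)}-\delta_{(j,j)})$ satisfies $\|b(g)\|^2=2|\operatorname{supp}g|$. It is controlled and unbounded. So $G$ fails coarse FH, and hence coarse (T) by \cite[Proposition 5.1]{TW}.

Let $\rho$ be a tight homomorphism from $G$, and put $t_i=\lim_{n\to\mathcal U}\rho((i\ n))$. We have $t_i^2=1$, and the $t_i$ commute because disjoint transpositions do. The identity $(i\ n)(j\ n)(i\ n)=(i\ j)$ gives $\rho((i\ j))=t_it_jt_i=t_j$ for $i\neq j$. By symmetry this also equals $t_i$. So all transpositions have the same image, and $\rho(G)$ has order at most $2$. By Lemma \ref{tight}, every well-controlled action of $G$ on a complete metric space factors through the sign. Thus $G$ has (T$^-$) and FH$^-$. \qed

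\medskip\noindent{\bf Single spaces.}
Some stability of the family is needed, both in Theorem \ref{B} and in \cite[Theorem 1]{TW}; the latter should be read with the hypothesis of \cite[Corollary 3.13]{TW}. Let $X$ be the complete $\R$-tree obtained by attaching a unit segment at each point of a line. The translation action of $\R$ on $X$ is controlled and has no fixed point. But the leaves of $X$ form a discrete set, so every continuous isometric action of $\R$ fixes each of them.

\medskip\noindent{\bf Two open problems.}
Our proof of Theorem \ref{C}(ii) passes through Hilbert space by means of the Mazur map, and it does not reach general families.

\begin{que}
Does Theorem \ref{C}(i) hold without any assumption on the bornology of $G$?
\end{que}

The action constructed for Proposition \ref{sharp}(i) has bounded orbits. This leaves room for a weaker statement about arbitrary Banach spaces.

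\begin{que}
Let $\E$ be stable under ultraproducts and closed subspaces, and let $G$ be a locally compact group with topological property F$\E$. Does every controlled isometric action of $G$ on a member of $\E$ have bounded orbits?
\end{que}

\end{document}
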